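\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\F}{{\cal F}}
\newcommand{\E}{{\cal E}}
\newcommand{\Area}{{\rm Area}}
\newenvironment{result}[1]{\begin{quote}{\bf Result #1.}\it}{\end{quote}}

\begin{document}
\thispagestyle{empty}

\centerline{\LARGE\bf Membranes and Fundamental Strings of}
\vskip 2mm
\centerline{\LARGE\bf Exact Tension from Brane Annihilation}
\vskip 1.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\vskip 5mm
\begin{quote}
Yi proposed that the M2 brane is a codimension-three soliton on an
annihilating M5-anti-M5 pair, and that the fundamental string is confined flux
on a D$p$-anti-D$p$ pair. We make this proposal quantitative in classical
effective field theory. The original toy model turns out not to confine: a
unit of flux can be split into fractions and pulled apart at bounded cost. We
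give a class of actions for the same fields, defined by inequalities on the
couplings, in which fractional charge is linearly confined and the tension is
exactly that of the M2 brane or the fundamental string. At the Bogomolny point
we classify all minimal-energy solutions. They have finite thickness and
arbitrary positions, and for one action we write them in closed form. For
curved branes we prove that the energy converges at long distances to the exact
tension times the area, with integer multiplicities. The results hold in every
codimension $k\geq3$.
\end{quote}

\newpage
\section{Introduction}

When a D-brane annihilates an anti-D-brane, the tachyon may wind, and the
vortex left behind is a D-brane of two fewer dimensions \cite{sen}. Yi carried
this picture to M theory \cite{yi}. On an M5-anti-M5 pair a string condenses,
the 2-form $B$ eats a Goldstone vector $G$ as in \cite{rey}, and a Dirac
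monopole of $G$ binds one unit of $H=dB$ flux. This object has the charge of an
M2 brane. The same mechanism, applied to the dual of the overall $U(1)$ on
D$p$-anti-D$p$, gives an object with the charge of a fundamental string.

The evidence in \cite{yi} consisted of charges, topology, and a power-counting
estimate in a toy model. No solution was constructed and no tension was
computed. Later work classified the possible charges \cite{hl}, and the
topology of such defects has been studied in field theories of strings and
branes \cite{msft}. The closest dynamical results are those of Bergman, Hori
and Yi \cite{bhy} and of Gibbons, Hori and Yi \cite{ghy}. They found that
Born-Infeld electric flux has the exact string tension if it is completely
squeezed. They also found that the Born-Infeld action alone gives a fluid of
flux lines with no preferred unit. The dual Higgs mechanism was expected to
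quantize this fluid locally, and the five-brane case was left open. For Sen's
codimension-two vortex more is known, including Bogomolny equations and
infinitely thin solutions with the correct tension \cite{bsft,vortex}.

We address three questions for solitons of codimension $k\geq3$. Does the Higgs
mechanism quantize the flux locally? Is the tension correct? Are there
solutions of finite size?

For the toy model of \cite{yi}, the answer to the first question is no. Flux
leaks through thin tubes of the symmetric phase, which cost arbitrarily little
energy (Result 1). The leak closes if the symmetric phase lies at infinite
distance in field space and the mass of $B$ does not fall too fast. We then
obtain the exact tension (Result 2), all minimal-energy multi-solitons at the
Bogomolny point (Result 3), linear confinement of fractional charge (Result 4),
and an area law for branes of arbitrary shape (Result 5). These are statements
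about a specified class of classical actions. We match the actions to the known
brane energy in the symmetric phase, but we do not derive their other couplings
from M theory.

Several tools are borrowed. Section 4 adapts the method of Bogomolny and Taubes
\cite{taubes}. That a scalar running to infinity can give a Dirac monopole
finite energy is known from dilaton theories \cite{bizon}. Area laws like
Result 5 were proved by Parise, Pigati and Stern for $U(1)$ vortices and
$SU(2)$ monopoles, in codimensions two and three \cite{pps}. In arbitrary
codimension there are limits of this kind for ungauged models, whose tension
diverges logarithmically \cite{abo}, and for phase-field models with real
multiplicities \cite{cfm}. Our grid argument follows \cite{ff,abo}. To our
knowledge, Result 5 is the first such theorem for a gauge theory in every
codimension $k\geq 3$.

Section 2 fixes the normalizations and exhibits the leak. Section 3 introduces
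the action and computes the tension. Section 4 constructs the solitons, and
section 5 treats confinement and curved branes.

\section{Flux on M5-Anti-M5; a Leak in the Toy Model}

Consider a flat static M5 brane of tension $\tau$, carrying a spatial 3-form
$H_1$ that is decomposable, that is, a wedge product of 1-forms. Its energy
density is $\tau\sqrt{1+|H_1|^2}$ \cite{bst}. Let $H_2$ be the field on the
anti-M5. As in \cite{yi}, we combine the two into one unconstrained 3-form $H$.
Its spatial part is $(H_1-H_2)/2$, and its electric part vanishes when
$H_1+H_2=0$. A purely magnetic, decomposable $H$ therefore has energy density
\begin{equation}
2\tau\sqrt{1+|H|^2}. \label{bi}
\end{equation}
The periods of $H_1-H_2$ are multiples of $2\pi/T_{\rm M2}$, and
$T_{\rm M2}^2=2\pi\tau$ \cite{schwarz}. The flux quantum of $H$ is thus
$q=\pi/T_{\rm M2}$, and
\begin{equation}
2\tau q=T_{\rm M2}. \label{unit}
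\end{equation}

A D$p$ brane of tension $\tau$, with electric flux density $\Pi$ normalized to
integer flux, has energy density $\sqrt{\tau^2+T_{\rm F1}^2|\Pi|^2}$
\cite{ghy}. On a D$p$-anti-D$p$ pair, let $H$ be the spatial dual of
$T_{\rm F1}(\Pi_1+\Pi_2)/2\tau$. For $\Pi_1=\Pi_2$ we find (\ref{bi}) again,
now with $2\tau q=T_{\rm F1}$.

We treat both systems together. The world-volume has $N$ space dimensions and
$H$ is a $k$-form with $3\leq k\leq N$. The five-brane has $(N,k)=(5,3)$, and
the D$p$ brane with $p\geq4$ has $(N,k)=(p,p-1)$. From now on energies are
measured in units of $2\tau$, so {\it the correct tension is $q$}.

The gauge-invariant form $\F=B-dG$ obeys
\begin{equation}
d\F=H-qJ_S. \label{bianchi}
\end{equation}
Here $S$ is the locus of Dirac monopoles of $G$, an $(N-k)$-dimensional cycle
with integer coefficients, and $J_S$ is the delta-function $k$-form dual to it.
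For straight parallel branes we work on the transverse $R^k$. There $H$ is dual
to a function and $\F$ to a vector $V$, and
\begin{equation}
\nabla\cdot V=H-q\sum_i n_i\,\delta(x-x_i),\qquad n_i\in Z. \label{div}
\end{equation}

The energy of the toy model of \cite{yi} has the form
\begin{equation}
\int_{R^k}\Big(\E_0(f,H)+\tfrac12|\nabla f|^2+\tfrac12m(f)^2|V|^2\Big),
\label{toy}
\end{equation}
with $\E_0$ continuous. The vacuum is at $f=f_0$, where $\E_0(f_0,0)=0$. The
symmetric phase is at $f=0$, and $m(0)=0$ is needed to make the monopole energy
finite. Nothing else about $\E_0$ or $m$ enters the following.

\begin{result}{1}
Let $\alpha_1,\dots,\alpha_j$ be real numbers with integer sum $n$, and let
$R>0$. There is a number $E_*$ with the following property. For any points
$x_i$ more than $4R$ apart and any $\epsilon>0$, there is a configuration of
energy (\ref{toy}) at most $E_*+\epsilon$ in which $H$ is supported in the
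balls $|x-x_i|<R$, with flux $q\alpha_i$ in the $i$-th ball. If
$\E_0(0,H)=\sqrt{1+H^2}$, then $E_*\leq q\sum|\alpha_i|+O(R^{k-2})$ as $R\to0$.
\end{result}

To see this, let $H$ in the $i$-th ball be $q\alpha_i$ times a fixed
nonnegative bump of unit integral. Let $f_1$ vanish in the balls and rise
linearly to $f_0$ at radius $2R$. Define $E_*$ as the integral of
$\E_0(f_1,H)+\frac12|\nabla f_1|^2$. It is independent of the positions, and
the stated bound follows from $\sqrt{1+H^2}\leq1+|H|$.

Join the $x_i$ by a polygonal path, and let $r$ be the distance from it. Let
$f_2$ vanish for $r\leq\delta$, equal $f_0$ for $r\geq\sqrt\delta$, and be
linear in $\log r$ in between. Set $f=\min(f_1,f_2)$, and put a single monopole
of charge $n$ at $x_1$.

The balls and the tube $r<\delta$ form a connected open set. The right side of
(\ref{div}) is supported in this set and has integral zero, so we may choose $V$
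to be supported there too. Since $f=0$ on this set, the mass term vanishes
identically. The extra contribution from $\E_0$ tends to zero with the volume
of the region $r<\sqrt\delta$. The extra gradient energy is at most a constant
times the length of the path times
\begin{equation}
\frac1{(\log\delta)^2}\int_\delta^{\sqrt\delta}r^{k-4}\,dr .
\end{equation}
For $k\geq3$ this tends to zero with $\delta$, which proves the claim.

Thus only the total flux is quantized. With the Born-Infeld core, one unit can
be divided into any number of distant fractions at energy as close to $q$ as we
like, and the fluid of \cite{ghy} survives the Higgs mechanism. The analogy
with vortices fails because for $k=2$ the tube is a domain wall, whose tension
cannot be made small.

\section{An Effective Action with the Exact Tension}

Result 1 shows that the symmetric phase should not sit at a finite value of the
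canonically normalized scalar. We use a scalar $\phi\geq0$, with the vacuum at
$\phi=0$ and the intact brane pair at $\phi=\infty$. (As motivation only, a
string field $\exp(i\oint G)$ with a perimeter-law modulus $\exp(-\oint\phi)$
vanishes at $\phi=\infty$.) In mostly plus signature, the Lagrangian is
\begin{equation}
{\cal L}=-2\tau\Big[a(\phi)\sqrt{1+H^2}-b(\phi)+\tfrac12(\partial\phi)^2
+\tfrac12m(\phi)^2\F^2\Big], \label{lag}
\end{equation}
where the square of a $j$-form includes the factor $1/j!$. The static energy is
$E=\int\E$, with
\begin{equation}
\E=a\sqrt{1+|H|^2}-b+\tfrac12|\nabla\phi|^2+\tfrac12m^2|\F|^2 .
\end{equation}
Time derivatives and electric components only raise the energy. For the
quadratic terms this is standard. The square root contributes
$a(1+|H|^2)/\sqrt{1+|H|^2-|H_{\rm el}|^2}$, where $H_{\rm el}$ is the electric
part. It is therefore enough to study $\E$.

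It is convenient to define
\begin{equation}
U=a-b,\qquad w=\sqrt{a^2-b^2},\qquad u(\phi)=\int_0^\phi\frac{d\phi'}{m(\phi')}.
\end{equation}
The couplings $a,b,m$ are smooth and positive, and we impose three conditions.
\begin{itemize}
\item[(I)] $U(0)=0$ and $U>0$ for $\phi>0$. As $\phi\to\infty$, $a\to1$ and
$b\to0$. Also $\int_0^\infty m\,d\phi<\infty$.
\item[(II)] $\int_\phi^\infty m\,d\phi'\geq1-w(\phi)$ for all $\phi\geq0$.
\item[(III)] $m^{-2}\leq C(1+u)^s$ for some constant $C$, where
$s=(k-1)/(k-2)$.
\end{itemize}
Condition (I) says that the branes disappear in the vacuum, as in \cite{sen},
and that (\ref{bi}) is recovered in the symmetric phase. Condition (II) puts
the condensate on the type II side of critical coupling. Condition (III) closes
the leak, and is used only in section 5. Section 4 gives examples for every
$k$. All three conditions survive multiplying $m$ by any constant larger than
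one, so they do not require a tuned value of $m$.

We must also say which configurations are allowed. The cycle $S$ is a finite
integer combination of smoothly embedded simplices with disjoint interiors. The
forms $H$ and $\F$ are integrable, continuous away from $S$, and obey
(\ref{bianchi}). The scalar is locally Lipschitz away from $S$ and tends to
$\infty$ on $S$. The last requirement is natural, since with bounded $\phi$ the
mass term would diverge at a monopole like $\int r^{1-k}dr$. Below, $C$ denotes
constants that may change from line to line, and $\Area$ is $(N-k)$-dimensional
volume counted with multiplicity.

\begin{result}{2}
Assume (I) and (II). On $R^k$, the infimum of the energy at total charge
$n=\sum n_i$ is exactly $q|n|$. In physical units the tension is
$|n|\,T_{\rm M2}$ on M5-anti-M5 and $|n|\,T_{\rm F1}$ on D$p$-anti-D$p$.
\end{result}

We prove both bounds for general $N$, since section 5 needs them in that form.

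\paragraph{Lower bound.}
Define
\begin{equation}
W(\phi)=\max\Big\{0,\;1-\int_\phi^\infty m\Big\},\qquad
\Omega=W(\phi)\,H+dW\wedge\F .
\end{equation}
Then $0\leq W'\leq m$ and $W(\infty)=1$, and (II) gives $0\leq W\leq w$. Since
$a^2=b^2+w^2$, the Cauchy-Schwarz inequality gives
$a\sqrt{1+|H|^2}\geq b+w|H|$, with equality only at $|H|=w/b$. Hence
\begin{equation}
\E\;\geq\;w|H|+m|\nabla\phi||\F|\;\geq\;|\Omega| . \label{bound}
\end{equation}

Next let $\chi=\min\{W(\phi)/W(\Lambda),1\}$, with $\Lambda$ large. Because
$1-\chi$ vanishes near $S$, we have $d((1-\chi)\F)=(1-\chi)H-d\chi\wedge\F$.
Subtracting this from (\ref{bianchi}),
\begin{equation}
\chi H+d\chi\wedge\F=qJ_S+d(\chi\F). \label{cut}
\end{equation}
The left side is bounded by $\E/W(\Lambda)$. For finite energy we may send
$\Lambda\to\infty$ by dominated convergence, and obtain
\begin{equation}
\Omega=qJ_S+d(W\F). \label{omega}
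\end{equation}

So $\Omega$ is a closed form with the same periods as $H$. It vanishes in the
vacuum, and it reduces to $H$ where the branes are intact. We take it as the
local charge density, in analogy with the tachyon-dependent Ramond-Ramond
coupling of \cite{bsft}.

On $R^k$ the last term of (\ref{omega}) integrates to zero, because $W\F$ is
integrable. Therefore $E\geq|\int\Omega|=q|n|$. If the $N-k$ longitudinal
directions are restored and made periodic, wedging (\ref{omega}) with their
volume form gives the same bound per unit volume. It does not require
translation invariance.

\paragraph{Upper bound.}
We show that for any allowed $S$ there are configurations, labelled by
$\delta\to0$, with
\begin{equation}
E\leq q\,\Area(S)+o(1),\qquad \int|\F|\to0 . \label{upper}
\end{equation}
Let $\rho$ be a radial bump of unit integral, scaled to radius $\delta$. Let
$Z$ be the radial vector field on $R^N$ with
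$\nabla\cdot Z=\rho-\delta^N(x)$. It vanishes for $|x|>\delta$, and
$|Z|\leq C|x|^{1-N}$. Set
\begin{equation}
H=q\,\rho*J_S,\qquad \F=q\sum_l Z^l*\iota_lJ_S ,
\end{equation}
where $*$ is convolution and $\iota_l$ is contraction with $\partial_l$. Since
$dJ_S=0$ and $d\iota_l+\iota_ld=\partial_l$, equation (\ref{bianchi}) holds.
Moreover $\int|H|\leq q\,\Area(S)$ and $\int|\F|\leq C\delta$.

Let $r$ be the distance from $S$. Both forms vanish for $r>\delta$. The area of
$S$ inside a ball of radius $t$ is at most $Ct^{N-k}$, so summing over dyadic
shells gives $|\F|\leq Cr^{1-k}$. Each point lies on a normal to the face of
$S$ that contains its nearest point, and every face has codimension at least
$k$. Hence, for $g\geq0$ supported at small $r$,
\begin{equation}
\int g(r)\,d^Nx\leq C\int g(r)\,r^{k-1}dr . \label{tube}
\end{equation}

By Cauchy-Schwarz, $\phi^2\leq u(\phi)\int_0^\infty m$, so $u$ is unbounded. We
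may thus define $\Lambda$ by $u(\Lambda)=\delta^{2-k}$, and $\Lambda\to\infty$
as $\delta\to0$. Choose $u(\phi)=r^{2-k}$ for $r\leq\delta$. Let $\phi$ fall
linearly from $\Lambda$ to zero on $\delta\leq r\leq2\delta$, and vanish beyond.

For $r\leq\delta$ we have $|\nabla\phi|=(k-2)\,m\,r^{1-k}$. By (\ref{tube}),
the two quadratic terms of $\E$ contribute there at most
\begin{equation}
C\int_0^\delta m^2r^{1-k}dr=\frac{C}{k-2}\int_{u(\Lambda)}^\infty m^2du
=\frac{C}{k-2}\int_\Lambda^\infty m\,d\phi\;\to\;0 .
\end{equation}
In the outer shell the gradient energy is at most
\begin{equation}
C\Lambda^2\delta^{k-2}=\frac{C\Lambda^2}{u(\Lambda)}
\leq4C\int_{\Lambda/2}^\infty m\,d\phi\;\to\;0,
\end{equation}
where we used Cauchy-Schwarz on $[\Lambda/2,\Lambda]$.

The remaining terms of $\E$ are at most $U+a|H|$. The function $U$ is bounded,
and is supported in a volume $O(\delta^k)$. Wherever $H\neq0$ we have
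$\phi\geq\Lambda$, so $a=1+o(1)$. This proves (\ref{upper}). Taking $S$ to be
one point of multiplicity $n$ completes the proof of Result 2.

The squeezing of Born-Infeld flux used here is the mechanism of
\cite{bhy,ghy}. The estimates show that the condensate around the squeezed flux
costs nothing in the limit, and (II) ensures that no other configuration is
lighter.

\section{Multi-Membrane Solutions of Finite Size}

At critical coupling the infimum is attained without squeezing. Suppose that
(I) holds and that (II) is an equality, so that
\begin{equation}
m=\frac{dw}{d\phi},\qquad W=w . \label{crit}
\end{equation}
Regard $h=w/b$ as a function of $u$, and suppose that
$0<c_1\leq dh/du\leq c_2$. This leaves two free functions.

\begin{result}{3}
For any distinct points $x_i\in R^k$ and positive integers $n_i$, there is
exactly one configuration $(\phi,H,\F)$ with these monopoles and with energy
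$q\sum n_i$. Every configuration of charge $n>0$ and energy $qn$ is of this
form. The moduli space is therefore the set of $n$ unordered points in $R^k$.
\end{result}

For $n>0$, the energy equals $qn$ if and only if $\E=\Omega$ almost everywhere.
By the equality cases in (\ref{bound}), this means $H=w/b$ and $\nabla\phi=mV$,
that is,
\begin{equation}
H=h(u),\qquad V=\nabla u . \label{bps}
\end{equation}
Then $u$ and $\nabla u$ are integrable, because $H$ and $V$ are. Isolated
points are removable for functions with integrable gradient, so (\ref{div})
becomes an equation of Taubes type on all of $R^k$,
\begin{equation}
-\nabla^2u+h(u)=\sigma,\qquad \sigma=q\sum_in_i\,\delta(x-x_i). \label{taubes}
\end{equation}
If some $n_i$ were negative, the mean of $u$ over small spheres around $x_i$
would tend to $-\infty$. Since $u\geq0$, all the $n_i$ are positive.

Extend $h$ as an odd function. Let $Y>0$ be the Green's function of
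$-\nabla^2+c_2$, whose integral is $1/c_2$. For integrable $u$, equation
(\ref{taubes}) is equivalent to
\begin{equation}
u=Y*\sigma+Y*\big(c_2u-h(u)\big). \label{fix}
\end{equation}
The function $c_2u-h(u)$ vanishes at zero and has slope between $0$ and
$c_2-c_1$. The right side of (\ref{fix}) is therefore a contraction of $L^1$,
with ratio $1-c_1/c_2$, and it preserves $u\geq0$. So there is exactly one
solution. It obeys $u\geq Y*\sigma$, and thus tends to infinity at each $x_i$.
It is smooth elsewhere by elliptic regularity. Its gradient is integrable
because $\nabla Y$ is. Hence (\ref{bps}) defines an allowed configuration.

It remains to check that its energy is finite. The left side of (\ref{cut})
equals $\E/w(\Lambda)$ where $\phi<\Lambda$, and equals $H\geq0$ elsewhere. Its
integral is $qn$. The energy in the region $\phi<\Lambda$ is thus at most $qn$
for every $\Lambda$. With the lower bound this gives $E=qn$, and Result 3
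follows.

Being absolute minima, these configurations solve the static field equations
away from the centers. They also solve the full equations of (\ref{lag}),
because derivatives and field components along the soliton world-volume enter
the Lagrangian at quadratic order.

For an explicit example, pick a length $\ell$ and take
\begin{equation}
h=\frac u{\ell^2},\qquad
m^2=\frac{dw}{du}\;\propto\;(1+h^2)^{-s/2},\qquad b=\frac wh,\qquad
a=\sqrt{b^2+w^2},
\end{equation}
with $w(0)=0$ and $w(\infty)=1$. The normalization is possible because $s>1$.
The field $\phi=\int m\,du$ has infinite range because $s\leq2$. Conditions
(I)--(III) and (\ref{crit}) hold, and (\ref{taubes}) is linear.

For the five-brane $s=2$. With $\kappa^2=\pi/2\ell^2$, the couplings are
\begin{equation}
w=\frac2\pi\arctan\sinh\kappa\phi,\qquad a=w\coth\kappa\phi,\qquad
b=\frac{w}{\sinh\kappa\phi},\qquad m=\frac{2\kappa}{\pi\cosh\kappa\phi}.
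\end{equation}
The general configuration of parallel membranes is then
\begin{equation}
H=\sinh\kappa\phi=\frac{q}{4\pi\ell^2}\sum_in_i\,
\frac{e^{-|x-x_i|/\ell}}{|x-x_i|},\qquad V=\ell^2\,\nabla H . \label{sol}
\end{equation}
Its thickness is $\ell$, and its tension is $T_{\rm M2}\sum n_i$ for every
$\ell$ and all positions. The energy density has an integrable $1/r^2$
singularity at each center. The divergence of $H$ there cannot be avoided,
since $H=w/b$ and $b\to0$ in the symmetric phase.

The square root in (\ref{lag}) is essential to this value of the tension. If it
is truncated to $1+H^2/2$, the slope $w$ in (\ref{bound}) becomes
$\sqrt{2a(a-b)}$, which tends to $\sqrt2$. Bogomolny solitons of the truncated
action would be too heavy by that factor.

The proof of Result 3 is unchanged if some transverse directions are periodic,
with $Y$ replaced by a sum over images. Put the five-branes on a circle of
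radius $R_{11}$. A soliton transverse to the circle has tension
$T_{\rm M2}=T_{\rm D2}$, and a wrapped one has tension
$2\pi R_{11}T_{\rm M2}=T_{\rm F1}$. One action thus gives both remnants of
D4-anti-D4 their exact tensions.

On a 2-torus, a soliton along a primitive cycle $\gamma$ solves (\ref{taubes})
on $R^2\times(T^2/\gamma)$. It is a string of tension $T_{\rm M2}$ times the
length of $\gamma$. This is the $SL(2,Z)$ multiplet of type IIB strings
\cite{schwarz}, realized on D3-anti-D3.

\section{Confinement; Curved Membranes and Strings}

We now assume (I)--(III), but not critical coupling. By (\ref{omega}), the
charge in a region differs from an integer by the flux of $W\F/q$ through its
boundary. We first show that this flux costs energy.

Let $D$ be a $(k-1)$-dimensional cube of side at least one which does not meet
$S$, and let $\eta=\int_D\E$. There are constants $\eta_0>0$ and $C$,
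independent of $D$ and of the configuration, such that
\begin{equation}
\eta\leq\eta_0\quad\Longrightarrow\quad\int_DW|\F|\leq C\eta . \label{key}
\end{equation}
We apply this only to generic cubes, on which $\nabla\phi$ exists almost
everywhere.

Where $\phi\leq1$, the function $m$ is bounded below and
$W^2\leq(a+b)U\leq CU$. So $W|\F|\leq C\E$ there. Let $A$ be the rest of $D$,
and define
\begin{equation}
X=\int_Am^{-2},\qquad v=\max\{u(\phi)-u(1),0\}.
\end{equation}
The number $X$ is finite, since $\phi$ is bounded on $D$. By Cauchy-Schwarz,
\begin{equation}
\int_AW|\F|\leq\sqrt{2\eta X},\qquad
\int_D|\nabla v|\leq\int_A\frac{|\nabla\phi|}m\leq\sqrt{2\eta X}. \label{cs}
\end{equation}

Since $U$ has a positive lower bound for $\phi\geq1$, the volume of $A$ is at
most $C\eta$. For small $\eta_0$, then, $v$ vanishes on at least half of $D$.
For such functions the Sobolev inequality in $k-1$ dimensions reads
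$\|v\|_{L^s}\leq C\|\nabla v\|_{L^1}$, with a constant independent of the size
of the cube. Together with (III) this gives
\begin{equation}
X\leq C\int_A(1+v)^s\leq C\eta+C(\eta X)^{s/2}.
\end{equation}
Recall that $1<s\leq2$. If $X>\eta$, the last term is at most $C\eta^{s-1}X$,
which can be absorbed on the left when $\eta_0$ is small. In either case
$X\leq C\eta$, and (\ref{cs}) gives (\ref{key}).

\begin{result}{4}
On $R^k$, let $n(r)=q^{-1}\int\Omega$ be the charge in the cube of half-side
$r$ about any fixed point. There is a constant $c>0$, depending only on $k$,
$q$ and the couplings, such that every configuration of finite energy obeys
\begin{equation}
E\geq c\int_1^\infty{\rm dist}\big(n(r),Z\big)\,dr . \label{linear}
\end{equation}
\end{result}

Indeed, let $\eta(r)$ be the integral of $\E$ over the boundary of the cube. If
$\eta(r)\leq\eta_0$, then (\ref{omega}) and (\ref{key}) give
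${\rm dist}(n(r),Z)\leq C\eta(r)$ for almost every $r$. Otherwise the same
inequality holds with $C=1/2\eta_0$. Since $\int\eta(r)\,dr\leq E$, the claim
follows.

Isolating a fractional charge therefore costs an energy at least linear in the
distance. This is the local quantization asked for in \cite{ghy}. The
configurations of Result 1 violate the analogous bound: their fluxes lie
entirely in the symmetric phase, where $\Omega=H$.

The exponent in (III) cannot be raised. Suppose $m^{-2}\sim u^t$ with $t>s$.
For $k=3$, the integral $\int m\,du$ converges, and we are back in the setting
of Result 1. For $k\geq4$ and $s<t<2$, consider a tube of radius $\delta$ that
carries a fixed flux of $\F$. Set $u=\delta^{2-k}$ inside, and let $\phi$ fall
linearly to zero at radius $2\delta$. The gradient and mass terms both cost
$O(\delta^{\,t(k-2)-(k-1)})$ per unit length, and the potential costs
$O(\delta^{k-1})$. All of these tend to zero, so (\ref{key}) fails.

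\paragraph{Branes of arbitrary shape.}
Take space to be a flat $N$-torus of side $L$, and let $\tilde\Omega$ be the
pull-back of $\Omega/q$ to the unit torus. We ask what $\tilde\Omega$ can look
like as $L\to\infty$.

The answer is stated in terms of integral cycles. These are closed, oriented,
rectifiable surfaces of finite area with integer multiplicities, possibly
singular. We use two standard theorems about them. First, a weak limit of
integral cycles of bounded area is an integral cycle \cite{ff}. Second, every
integral cycle is a weak limit of integer cycles made of finitely many smooth
simplices, with convergent areas \cite{approx}.

\begin{result}{5}
Let $L_j\to\infty$, and consider any configurations with
$E_j\leq CL_j^{N-k}$. Along a subsequence, $\tilde\Omega_j$ converges weakly to
$J_\Sigma$ for an integral $(N-k)$-cycle $\Sigma$, and
\begin{equation}
\liminf_{j\to\infty}\frac{E_j}{L_j^{N-k}}\geq q\,\Area(\Sigma). \label{area}
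\end{equation}
Conversely, every integral cycle $\Sigma$ is such a limit, for configurations
with $E_j/L_j^{N-k}\to q\,\Area(\Sigma)$.
\end{result}

By (\ref{bound}), $q\int|\tilde\Omega_j|\leq E_j/L_j^{N-k}$. So a subsequence
converges weakly to a closed form with measure coefficients. Total variation is
lower semicontinuous, and for $J_\Sigma$ it equals $\Area(\Sigma)$. Thus
(\ref{area}) follows once we show that the limit is integral.

Divide the unit torus into cubes of side $1/\nu$, with the grid shifted by a
vector $y$. Fix a coordinate $x^l$. Let $[x^l]$ be the nearest grid value, and
let $I$ run over the grid intervals, with midpoints $c_I$. Write a form as
$\omega=\alpha+dx^l\wedge\beta$, where $\alpha$ and $\beta$ do not contain
$dx^l$, and set
\begin{equation}
P_l\,\omega=\alpha\big|_{x^l=[x^l]}
+\sum_I\delta(x^l-c_I)\,dx^l\wedge\int_I\beta,\qquad
K_l\,\omega=\int_{[x^l]}^{x^l}\beta .
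\end{equation}
The integrals are over $x^l$ only. The fundamental theorem of calculus,
including the jump of $K_l\,\omega$ at each $c_I$, gives $1-P_l=dK_l+K_ld$.

Let $P=P_1\cdots P_N$ and $K=\sum_lP_1\cdots P_{l-1}K_l$. For a closed $k$-form
we obtain
\begin{equation}
\tilde\Omega-P\tilde\Omega=dK\tilde\Omega,\qquad
P\tilde\Omega=\sum_Q\Big(\int_Q\tilde\Omega\Big)J_{Q^*}, \label{grid}
\end{equation}
where $Q$ runs over the $k$-cells of the grid and $Q^*$ is the dual
$(N-k)$-cell.

Let $\|\cdot\|$ be the sum of the total variations of the components of a form.
After averaging over $y^l$, the operator $P_l$ does not increase this norm, and
$K_l$ multiplies it by at most $1/\nu$. These bounds extend (\ref{grid}) from
smooth to integrable closed forms, for almost every $y$. Let $\eta_j$ be the
integral of $\E$ over all $(k-1)$-cells, computed on the torus of side $L_j$.
The averages over $y$ obey
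\begin{equation}
\big\langle\|P\tilde\Omega_j\|\big\rangle\leq C,\qquad
\big\langle\|K\tilde\Omega_j\|\big\rangle\leq\frac C\nu,\qquad
\langle\eta_j\rangle\leq C\Big(\frac\nu{L_j}\Big)^{N-k+1}E_j
\leq\frac{C\nu^{N-k+1}}{L_j}.
\end{equation}
For each $j$, choose a generic $y$ at which all three quantities are at most
four times their averages. By dimension counting, the $(k-1)$-cells then miss
the monopole locus $S_j$.

At fixed $\nu$ we have $\eta_j\to0$, so for large $j$ the estimate (\ref{key})
applies to every $(k-1)$-cell. By (\ref{omega}), the numbers
$\int_Q\tilde\Omega_j$ then differ from the integer intersection numbers
$Q\cdot S_j$ by a total of at most $C\eta_j$. The chain
\begin{equation}
\Gamma_{j,\nu}=\sum_Q(Q\cdot S_j)\,Q^*
\end{equation}
is an integer cycle, because $S_j$ is, and
$\|P\tilde\Omega_j-J_{\Gamma_{j,\nu}}\|\to0$ as $j\to\infty$.

For each $\nu$, choose $j(\nu)\geq\nu$ so that this norm is below $1/\nu$. The
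cycles $\Gamma_{j(\nu),\nu}$ have bounded area. By (\ref{grid}) they have the
same weak limit as $\tilde\Omega_j$. The first theorem quoted above shows that
this limit is an integral cycle.

For the converse, first let $\Sigma$ be made of smooth simplices. Apply
(\ref{upper}) to $S=L_j\Sigma$, with $\delta$ so small that the error in the
energy and $\int|\F|$ are both below $1/j$. Then (\ref{omega}) gives
$\tilde\Omega_j\to J_\Sigma$. The rescaled energies tend to
$q\,\Area(\Sigma)$ by (\ref{upper}) and (\ref{area}). The second quoted theorem
and a diagonal sequence extend this to every integral cycle, which completes
the proof.

In particular, the least energy in a given charge sector is asymptotically
$T_{\rm M2}$, or $T_{\rm F1}$, times the least area in that homology class.
Configurations that approach this energy concentrate on area-minimizing cycles.

\section{Summary}

We have examined the Higgs mechanism that Yi proposed for producing membranes
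on M5-anti-M5 and fundamental strings on D$p$-anti-D$p$. If the symmetric phase
is at a finite distance in field space, as in the original toy model, only the
total flux is quantized. For the actions (\ref{lag}) subject to (I)--(III),
fractional charge is linearly confined. At long distances, charge is carried
only by whole membranes or strings, whose least energy is the exact tension
times the area. At critical coupling these objects are solitons of finite
thickness with no static force between them, and (\ref{sol}) gives all parallel
multi-membranes of one such action in closed form.

The action has been matched to the brane pair only in the symmetric phase, and
only for decomposable magnetic flux. Conditions (II) and (III) are assumptions
about the condensate, and it remains open whether M theory satisfies them. We
have also left out the transverse scalars and the fermions, and the area law
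concerns static energies only.

\end{document}
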